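# A short proof of self-averaging and universality for fragmentation–coalescence processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Pagett and Rogers proved a law of large numbers, uniform in time, for a system of clusters with multiple mergers and complete shattering. They deduced a universal cluster size law with exponent 3/2. We give a short, elementary proof of both theorems. The main observation is that the limiting equation is a contraction in a Euclidean norm once one coordinate is rescaled. The proof needs a weaker hypothesis on the merger rates, and it improves the mean-square error from $n^{-1/2}$ to the optimal order $n^{-1}$.

## 1. Introduction

### The model

There are $n$ particles grouped into clusters, initially all singletons. Every set of $k\ge2$ clusters merges at rate $\alpha(k)n^{1-k}$, where $\alpha(k)\ge 0$. Every cluster shatters into singletons at rate $\lambda_n>0$.

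Let $nw_{n,j}(t)$ be the number of clusters of size $j$ at time $t$, and put
$$G_n(x,t)=\sum_{j\ge1} w_{n,j}(t)x^j,\qquad U_n(t)=G_n(1,t),\qquad p_{n,j}(t)=\frac{w_{n,j}(t)}{U_n(t)}.$$
We let $x$ range over the closed unit disc $\mathbb D\subset\mathbb C$. Write
$$a_k=\frac{\alpha(k)}{k!},\qquad \Phi(g)=\sum_{k\ge2}a_kg^k,\qquad K=\sum_{k\ge2}k^2a_k .$$
Our only assumption is that $0<K<\infty$. (If $K=0$, nothing ever moves.) Then $\Phi$, $\Phi'$ and $\Phi''$ are continuous on $\mathbb D$ and bounded there by $K$. Let $m\ge 2$ be the least integer with $\alpha(m)>0$.

For $\lambda\ge0$, the limiting equation is
$$\partial_tG(x,t)=F_x\big(G(x,t),G(1,t)\big),\qquad G(x,0)=x, \tag{1}$$
where
$$F_x(g,u)=\lambda(x-g)+\Phi(g)-\Phi'(u)\,g .$$

### Previous results

Kyprianou, Pagett and Rogers [KPR] (see also [P]) assume that $\alpha(k)\le C\exp(\gamma k\ln\ln k)$ for some $\gamma<1$. This implies $K<\infty$, because $k!\ge(k/e)^k$.

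Their Theorem 1 says that if $\lambda_n\to\lambda$, then $G_n\to G$ in $L^2$, with mean-square error $O(n^{-1/2})$. The bound is uniform in $x\in[0,1]$. It is uniform in $t\ge0$ if $\lambda>0$, and on bounded time intervals if $\lambda=0$. Their proof is written for $\lambda_n\equiv\lambda>0$. They remark that the hypothesis may not be minimal and that the optimal rate is unknown. Their Theorem 2 identifies the limit of the stationary cluster size law as $\lambda\downarrow0$.

I know of no other proof of these theorems. Rates of convergence for pure binary coagulation, such as those in [CF] and [BC], do not cover multiple mergers with shattering.

### Results

Put $\delta_n=n^{-1}+(\lambda_n-\lambda)^2$.

**Theorem 1.** *Equation (1) has a unique solution $G:\mathbb D\times[0,\infty)\to\mathbb D$. If $\lambda>0$, there is $C=C(K,\lambda)$ such that*
$$\mathbb E\,|G_n(x,t)-G(x,t)|^2\le C\delta_n\qquad\text{for all }n\ge1,\ x\in\mathbb D,\ t\ge0 .$$
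*If $\lambda=0$, the same holds for $t\le T$, for any finite $T$, with $C=C(K,T)$.*

**Corollary.** *We have $G(x,t)=\sum_{j\ge1}w_j(t)x^j$ with $w_j(t)\ge0$, and $u(t):=G(1,t)>0$. The coefficients satisfy*
$$w_j'=\lambda(\mathbf 1_{j=1}-w_j)-\Phi'(u)w_j+\sum_{k=2}^ja_k\sum_{l_1+\dots+l_k=j}w_{l_1}\cdots w_{l_k}. \tag{2}$$
*If $\lambda_n\to\lambda$, then $w_{n,j}(t)\to w_j(t)$ and $p_{n,j}(t)\to w_j(t)/u(t)$ in $L^2$.*

**Theorem 2.** *Let $\lambda_n\to\lambda>0$. Then (1) has exactly one stationary solution $G_*$ with $|G_*(x)|\le G_*(1)\le1$. The limits $p_j(\lambda)=\lim_{t\to\infty}\lim_{n\to\infty}p_{n,j}(t)$ exist and form a probability distribution, with generating function $G_*/G_*(1)$.*

*If $j=(m-1)r+1$ for an integer $r\ge0$, then*
$$\lim_{\lambda\downarrow0}p_j(\lambda)=\frac1j\binom{mr}{r}\Big(\frac{m-1}{m}\Big)^{j}\Big(\frac1m\Big)^{r}. \tag{3}$$
*For all other $j$ the limit is $0$. As $r\to\infty$, the right side of (3) is asymptotic to $\frac{m-1}{\sqrt{2\pi m}}\,j^{-3/2}$.*

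These statements contain Theorem 1, Corollary 1 and Theorem 2 of [KPR], with one necessary clarification. The convergence holds for every sequence $\lambda_n\to\lambda$, but its rate must depend on that sequence. Section 5 shows that $\delta_n$ is the exact order of the error. So the bound $O(n^{-1/2})$ is true precisely when $\lambda_n-\lambda=O(n^{-1/4})$, and for constant $\lambda_n$ the true order is $n^{-1}$.

### What is new in the proof

As in [KPR], we use generating functions and a differential inequality for the mean-square error. Comparing a Markov chain with an ODE through its drift and variance is standard [DN]. The simplifications are as follows.

| Step | In [KPR] | Here |
|---|---|---|
| Drift | Expansion over set partitions, and an estimate for Bell numbers | A union bound on repeated indices |
| Large jumps | A further partition expansion for the second moment | The chance that two given particles are together |
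| Error bound | A Gronwall argument at $x=1$, then a long rearrangement and a second argument for general $x$ | One contraction inequality |
| $t\to\infty$ | Poincaré–Bendixson and Jordan curve theorems | The same inequality |
| $\lambda\downarrow0$ | Puiseux series and two series inversions | A finite sum over trees |

Rescaling a triangular system to make it contract is a known device in control theory [LS]. Bressaud and Fournier [BF] obtained the case $m=2$ of the law (3) in a related model, and identified it as the leaf count of a critical binary Galton–Watson tree. No result of these papers is used below.

## 2. Two lemmas

### The limiting equation is a contraction

Fix $x\in\mathbb D$ and put
$$f(u)=F_1(u,u)=\lambda(1-u)-\sum_{k\ge2}(k-1)a_ku^k,\qquad V(g,u)=\big(F_x(g,u),f(u)\big).$$
Equation (1) says that $z(t)=(G(x,t),G(1,t))$ solves $z'=V(z)$ with $z(0)=(x,1)$. We work on the compact convex set
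$$S=\{(g,u)\in\mathbb C\times\mathbb R:\ |g|\le u\le1\}.$$
For $0<\varepsilon\le1$, define a Euclidean norm by
$$\|(g,u)\|^2=\varepsilon^2|g|^2+u^2,$$
and let $\langle\cdot,\cdot\rangle$ be its real inner product.

**Lemma 1.** *From any point of $S$, the equation $z'=V(z)$ has a unique solution, and this solution stays in $S$ for all $t\ge0$. For all $z,\tilde z\in S$,*
$$\langle z-\tilde z,\,V(z)-V(\tilde z)\rangle\le-\big(\lambda-\tfrac12\varepsilon K\big)\|z-\tilde z\|^2. \tag{4}$$

*Proof.* Since $a_k\ge0$, we have $|\Phi(g)|\le\Phi(u)$ and $|\Phi'(g)|\le\Phi'(u)$ on $S$. For $0<h\le1/(\lambda+K)$, the first of these gives
$$|g+hF_x(g,u)|\le\big(1-h\lambda-h\Phi'(u)\big)u+h\lambda+h\Phi(u)=u+hf(u)\le1 .$$
So an Euler step maps $S$ into $S$. As $V$ is Lipschitz, the Euler polygons converge to a solution in $S$, and the solution is unique.

The derivative of $V$ at $(g,u)\in S$ in the direction $v=(\xi,\eta)$ is
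$$-\lambda v+\Big(\big(\Phi'(g)-\Phi'(u)\big)\xi-g\Phi''(u)\eta,\ \ -u\Phi''(u)\eta\Big).$$
Here $\operatorname{Re}\Phi'(g)-\Phi'(u)\le0$ and $-u\Phi''(u)\le0$. The inner product of this vector with $v$ is therefore at most
$$-\lambda\|v\|^2+\varepsilon^2K|\xi||\eta|\le-\big(\lambda-\tfrac12\varepsilon K\big)\|v\|^2 .$$
Take $v=z-\tilde z$ and integrate along the segment from $\tilde z$ to $z$. ∎

The second coordinate of the solution started at $(x,1)$ does not depend on $x$, and for $x=1$ the two coordinates agree. So the first coordinate solves (1). It is the only $\mathbb D$-valued solution, because $F_x$ is Lipschitz on $\mathbb D^2$.

### Drift and variance of the particle system

In a given state of the particle system, sum over all possible transitions to define
$$b_x=\sum\text{rate}\times\big(\text{jump of }G_n(x,\cdot)\big),\qquad \sigma_x^2=\sum\text{rate}\times\big|\text{jump of }G_n(x,\cdot)\big|^2 .$$

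**Lemma 2.** *At every time $t$, writing $G_n=G_n(x,t)$ and $U_n=U_n(t)$,*
$$b_x=F_x(G_n,U_n)+(\lambda_n-\lambda)(x-G_n)+\rho_x,\qquad|\rho_x|\le\frac{2K}{\sqrt n}, \tag{5}$$
$$\mathbb E\,\sigma_x^2\le\frac{4(\lambda_n+2K)}{n}. \tag{6}$$

*Proof.* Let the cluster sizes be $l_1,\dots,l_N$, and put $y_i=x^{l_i}$. Then $\sum l_i=n$, $\sum y_i=nG_n$ and $N=nU_n\le n$.

*Mergers.* Give each ordered $k$-tuple of distinct clusters the rate $a_kn^{1-k}$. Its merger changes $G_n$ by
$$\tfrac1n\,(y_{i_1}\cdots y_{i_k}-y_{i_1}-\dots-y_{i_k}),$$
which has modulus at most $2k/n$. Summing rate times jump over *all* $N^k$ tuples, with repeats allowed, gives exactly $a_k(G_n^k-kU_n^{k-1}G_n)$. The sum of this over $k$ is $\Phi(G_n)-\Phi'(U_n)G_n$.

By a union bound, the number of tuples with a repeated index is at most $n^k\min(1,k^2/n)\le n^k\,k/\sqrt n$. Removing them changes the total by at most $\sum_k2k^2a_k/\sqrt n=2K/\sqrt n$. The contribution of mergers to $\sigma_x^2$ is at most $\sum_kna_k(2k/n)^2=4K/n$.

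*Shattering.* Cluster $i$ shatters at rate $\lambda_n$, and this changes $G_n$ by $(l_ix-y_i)/n$. The contribution to $b_x$ is $\lambda_n(x-G_n)$, which proves (5). The contribution to $\sigma_x^2$ is at most $4\lambda_nn^{-2}\sum l_i^2$.

The sum $\sum l_i^2$ counts ordered pairs of particles in a common cluster. So its mean is at most $n+n^2\theta(t)$, where $\theta(t)$ is the probability that two given distinct particles are together. When together, they separate at rate $\lambda_n$. When apart, they join at rate
$$\sum_{k\ge2}\alpha(k)n^{1-k}\binom{N-2}{k-2}\le\frac1n\sum_{k\ge2}\frac{\alpha(k)}{(k-2)!}\le\frac Kn .$$
Thus $\theta'\le K/n-\lambda_n\theta$ and $\theta(0)=0$, so $\lambda_n\theta\le K/n$. Shattering therefore contributes at most $4(\lambda_n+K)/n$ to $\mathbb E\,\sigma_x^2$. This proves (6). ∎

## 3. The law of large numbers

**Proof of Theorem 1.** The random point $Z(t)=(G_n(x,t),U_n(t))$ lies in $S$, and $Z(0)=z(0)$. Write its drift as $(b_x,b_1)=V(Z)+R$. Lemma 2 and the inequality $\lambda_n/n\le(\lambda+1)\delta_n$ give
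$$\mathbb E\big(\|R\|^2+\sigma_x^2+\sigma_1^2\big)\le C_0\delta_n,\qquad C_0=C_0(K,\lambda).$$

Let $M(t)=\mathbb E\|Z(t)-z(t)\|^2$, so that $M(0)=0$. The chain has finitely many states. Its forward equation, with the square expanded, reads
$$M'=2\,\mathbb E\langle Z-z,\,V(Z)-V(z)\rangle+2\,\mathbb E\langle Z-z,\,R\rangle+\mathbb E\big(\varepsilon^2\sigma_x^2+\sigma_1^2\big).$$
Apply (4) to the first term, and $2\langle v,R\rangle\le\varepsilon\|v\|^2+\|R\|^2/\varepsilon$ to the second. This gives
$$M'\le-\big(2\lambda-\varepsilon(K+1)\big)M+C_0\delta_n/\varepsilon .$$

If $\lambda>0$, take $\varepsilon=\lambda/(\lambda+K+1)$. Then $M'\le-\lambda M+C_0\delta_n/\varepsilon$, so $M(t)\le C_0\delta_n/(\varepsilon\lambda)$ for all $t$.

If $\lambda=0$, take $\varepsilon=1$. Then $M(t)\le C_0\delta_nTe^{(K+1)T}$ for $t\le T$.

Since $\mathbb E|G_n(x,t)-G(x,t)|^2\le M(t)/\varepsilon^2$, the theorem follows. ∎

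**Proof of the Corollary.** Consider the power series $\sum_{j\ge1}c_jx^j$ with nonnegative summable coefficients. This class is closed under uniform limits on $\mathbb D$. Indeed, the coefficients converge by Cauchy's formula, and letting $x\uparrow1$ in the limit function shows that their limits are summable.

Take $\lambda_n\to\lambda$. By Theorem 1, $G(\cdot,t)$ is the uniform limit of the polynomials $\mathbb E\,G_n(\cdot,t)$, so it belongs to this class. Comparing coefficients in the time-integrated form of (1) gives (2). Averaging Theorem 1 over the circle $|x|=1$ and using Parseval's identity gives
$$\sum_{j\ge1}\mathbb E\big(w_{n,j}(t)-w_j(t)\big)^2\le C\delta_n .$$
Finally, $f(u)\ge-Ku$ implies $u(t)\ge e^{-Kt}>0$. Since $0\le p_{n,j}\le1$,
$$|u\,p_{n,j}-w_j|\le|u-U_n|+|w_{n,j}-w_j|\to0\quad\text{in }L^2. \qquad∎$$

## 4. The universal law

**Proof of Theorem 2.**

*Step 1: equilibrium.* Take $\varepsilon=\lambda/(\lambda+K+1)$ again. By (4), any two solutions in $S$ satisfy
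$$\|z(t)-\tilde z(t)\|\le e^{-\lambda t/2}\operatorname{diam}S .$$
The choice $\tilde z(t)=z(t+s)$, $s\ge0$, shows that $z(t)$ converges as $t\to\infty$, uniformly in $x$. The limit is a zero of $V$, and (4) allows only one zero in $S$.

So $G(\cdot,t)$ converges uniformly to the unique stationary solution $G_*$, which again belongs to the class of power series above. From now on write $u=G_*(1)$. Since $f(u)=0$ and $f(0)=\lambda$, we have $u>0$. By the Corollary, the limits $p_j=p_j(\lambda)$ exist and are the coefficients of $P=G_*/u$. They sum to $P(1)=1$.

*Step 2: trees.* Stationarity means that
$$\big(\lambda+\Phi'(u)\big)G_*(x)=\lambda x+\Phi\big(G_*(x)\big).$$
Divide this identity by its value at $x=1$:
$$P(x)=q_0x+\sum_{k\ge2}q_kP(x)^k,\qquad q_0=\frac{\lambda}{\lambda+\Phi(u)},\quad q_k=\frac{a_ku^k}{\lambda+\Phi(u)} .$$
Hence $p_1=q_0$, and for $j\ge2$,
$$p_j=\sum_{k=2}^jq_k\sum_{l_1+\dots+l_k=j}p_{l_1}\cdots p_{l_k}.$$
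By induction on $j$, splitting a tree at its root,
$$p_j=\sum_\tau\ \prod_{v\in\tau}q_{c(v)}. \tag{7}$$
Here $c(v)$ is the number of children of $v$, and $\tau$ runs over the finitely many rooted ordered trees with $j$ leaves and no vertex with exactly one child. In other words, for every $\lambda>0$, the stationary cluster size is the number of leaves of a Galton–Watson tree with offspring law $q$.

*Step 3: the limit $\lambda\downarrow0$.* The equation $f(u)=0$ reads
$$\lambda(1-u)=\sum_{k\ge m}(k-1)a_ku^k .$$
It gives $a_mu^m\le\lambda$, so $u\to0$. It then gives $\lambda\sim(m-1)a_mu^m$, while $\Phi(u)\sim a_mu^m$. Therefore
$$q_0\to\frac{m-1}m,\qquad q_m\to\frac1m,\qquad q_k\to0\ \text{ for all other }k .$$
So the only trees that survive in (7) are those in which every internal vertex has $m$ children. Such a tree with $r$ internal vertices has $j=(m-1)r+1$ leaves, and its weight tends to $(\frac{m-1}m)^jm^{-r}$.

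It remains to count these trees, which we do by the classical cycle argument [DM]. List the $mr+1$ vertices in depth-first order, writing $m-1$ for an internal vertex and $-1$ for a leaf. The total is $-1$. The trees correspond bijectively to the arrangements of these numbers whose proper partial sums are all nonnegative. Every arrangement has $mr+1$ distinct rotations. Exactly one of them has this property, namely the one that starts just after the first minimum of the partial sums. So the number of trees is
$$\frac1{mr+1}\binom{mr+1}r=\frac1j\binom{mr}r .$$
This proves (3). Stirling's formula gives
$$\binom{mr}r\sim\sqrt{\frac m{2\pi j}}\ \frac{m^{mr}}{(m-1)^{(m-1)r}},$$
and the stated asymptotics follow. ∎

## 5. The rate is optimal

This section is not needed for Theorems 1 and 2. It settles the question about the rate raised in [KPR, Remark 1].

**Proposition 3.** *Let $\lambda_n\to\lambda\ge0$ and $T>0$. There is $c>0$ such that, for all large $n$,*
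$$s_n^2:=\sup_{t\le T}\mathbb E\big(G_n(1,t)-G(1,t)\big)^2\ge c\,\delta_n .$$

*Proof.* Write $u(t)=G(1,t)$ and $D=U_n-u$. By (5), the drift of $D$ is
$$\beta=\big[f(U_n)-f(u)+\rho_1\big]+(\lambda_n-\lambda)(1-U_n).$$
The bracket has $L^2$ norm $O(s_n+n^{-1/2})$ on $[0,T]$. The identity $\mathbb ED(T)=\int_0^T\mathbb E\beta\,dt$ therefore gives
$$|\lambda_n-\lambda|\int_0^T\mathbb E(1-U_n)\,dt=O(s_n+n^{-1/2}).$$
By Theorem 1 the integral tends to $\int_0^T(1-u)\,dt$, which is positive because $f(1)<0$. Hence
$$|\lambda_n-\lambda|=O(s_n+n^{-1/2}), \tag{8}$$
and so $\beta$ itself has $L^2$ norm $O(s_n+n^{-1/2})$.

Now the identity $\mathbb ED(T)^2=\int_0^T\mathbb E(2D\beta+\sigma_1^2)\,dt$ gives
$$n\int_0^T\mathbb E\,\sigma_1^2\,dt=O\big(ns_n^2+\sqrt n\,s_n\big).$$
Mergers of $m$ clusters alone show that $n\sigma_1^2\ge a_m(U_n-m/n)_+^m$. So the left side has lower limit at least $a_m\int_0^Tu^m\,dt>0$. It follows that $n^{-1/2}=O(s_n)$, and then (8) gives $|\lambda_n-\lambda|=O(s_n)$. ∎
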